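\documentclass[tightenlines,nofootinbib,preprint,aps,amsmath,amssymb]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Which Rotation Curves Can Be Inertial Effects of the York Time?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

Lusanna proposed, from a Post-Minkowskian (PM) approximation, that the
York time of a 3-orthogonal gauge can simulate a dark matter halo. We
study this proposal without any weak field expansion, for stationary
gauges in static space-times with conformally flat 3-spaces. Every
rotation curve with a non-decreasing mass discrepancy is reproduced, to
arbitrary accuracy and for all times, in an exact and global
3-orthogonal gauge. Its York time is arbitrarily small, has compact
support and vanishes on the galaxy. No other curve can be obtained if
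the clocks in the disc keep their static synchronization. We also find
the least anisotropy of the 3-metric which a given curve then requires.
To flatten Kepler's curve two scale factors must reach the ratio
$(3+\sqrt 5)/2$, which is outside the PM regime. These curves describe
coordinate velocities: the Doppler shifts are unchanged.

\end{abstract}

\maketitle

A rotation curve relates the velocity of a star to its distance from the
center of a galaxy. In Newtonian physics both quantities refer to an
absolute Euclidean space. In general relativity they acquire a meaning
only after two choices: a synchronization of clocks, which defines the
3-spaces, and a system of 3-coordinates on each of them. It is therefore
natural to ask how much of a rotation curve, and of the dark mass
inferred from it, depends on these choices.

If all coordinates are allowed the answer is immediate. As Scharf has
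shown \cite{scharf}, a relabeling of the Schwarzschild radius produces a
prescribed curve. The question is much more rigid in the {\it
3-orthogonal gauges} of Alba and Lusanna \cite{AL}. In them the 3-metric
must be diagonal everywhere, in 3-coordinates which become Cartesian at
infinity, and the only free function left is the trace ${}^3K$ of the
extrinsic curvature, the {\it York time}.
\bigskip

In Ref.\cite{L} Lusanna found that in the PM linearization the function
${}^3{\cal K} = \triangle^{-1}\, {}^3K$ adds a velocity-dependent term
to Newton's equations. He suggested choosing it so that this term
imitates a dark halo. In the later works \cite{AL,L2} the effect is
described by an effective inertial mass, containing the total time
derivative of ${}^3{\cal K}$ along the orbit, and the determination of
the York time from the data is left as an open problem. To our knowledge
no gauge of this class with a prescribed rotation curve has been
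constructed. On the other side, Costa, Nat\'ario and collaborators
\cite{CN} have argued that neither gravito-magnetism nor non-linear
effects can replace dark matter. They refer the velocities to the static
observers, so that their analysis does not say what the 3-orthogonal
gauges can do.

Here we construct such gauges and we find the limits of the
construction. The mechanism is not the first order one of Ref.\cite{L}.
It is quadratic in the deformation of the 3-spaces, and it accumulates
over long distances.
\bigskip

We put $c=G=1$, fix a unit of length and use the signature $(-+++)$. The
galaxy is described by a static metric on ${\mathbb R}\times{\mathbb R}^3$,
\beq
 ds^2 = - W^2\, dt^2 + \psi^4\, d\vec x^{\,2},\qquad \nu = W/\psi^2 .
 \label{metric}
\eeq
The functions $W$ and $\psi$ are smooth, positive, axisymmetric and even
in $x^3$, and $W-1$, $\psi-1$ and all their derivatives are
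$O(1/|\vec x|)$. This form is exact for an isolated static spherical
body, however compact. It is also the first Post-Newtonian metric of a
flattened galaxy when gravito-magnetism is neglected.

Let $r,\varphi$ be polar coordinates in the plane $x^3=0$. The stars are
test particles on time-like circular geodesics filling the {\it disc}
$0<r_1\le r\le r_2$. Their angular velocity $\Omega(r)=d\varphi/dt$
satisfies $\Omega>0$, $\Omega'<0$.
\medskip

A stationary 3+1 splitting with 4-coordinates $(\tau,\vec\sigma)$ is
given by an embedding
\beq
 t = \tau + h(\vec x),\qquad \vec x = \Phi(\vec\sigma),
\eeq
with $h$ a smooth function and $\Phi$ a diffeomorphism of
${\mathbb R}^3$. The 3-metric, the lapse function and the York time
(minus the divergence of the unit normal) are
\bea
 &&{}^3g = \Phi^*(\psi^4\, \hat g),\qquad
 \hat g = \delta - \nu^2\, dh\otimes dh,\qquad
 N = \frac{W}{\sqrt{1-\nu^2|\nabla h|^2}},\nonumber\\
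 &&{}^3K = - \frac{1}{W\psi^6}\, \nabla\cdot
 \Big(\frac{W^2\psi^2\, \nabla h}{\sqrt{1-\nu^2|\nabla h|^2}}\Big),
 \label{york}
\eea
where $\nabla$ is the Euclidean gradient in $\vec x$. At first order
$h=-{}^3{\cal K}$. We call the pair $(h,\Phi)$ a {\it gauge} if:
\hfill\break
1) ${}^3g_{rs}$ is positive-definite and diagonal at every point;
\hfill\break
2) $h=0$ and $\Phi$ is the identity outside a compact set;
\hfill\break
3) $\Phi$ fixes the origin and maps the plane $\sigma^3=0$ onto the
plane $x^3=0$.

Since $N>0$ and ${}^4g_{\tau\tau}=-W^2$, such a splitting is an
admissible 3-orthogonal one in the sense of
Ref.\cite{L}\footnote{In Ref.\cite{AL} the eigenvalues of the 3-metric
are also taken to be distinct. We do not impose this condition, which
the isotropic coordinates of Eq.(\ref{metric}) already violate.}. By 2)
its ADM charges are those of the metric (\ref{metric}). Two numbers
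measure its departure from the static frame on the disc:
\beq
 \zeta = \max_{\rm disc}\, {\rm artanh}\, (\nu|\nabla h|),\qquad
 \kappa = \max_{\rm disc}\, \frac12\,
 \Big|\ln\frac{{}^3g_{11}}{{}^3g_{22}}\Big| .
\eeq
The {\it tilt} $\zeta$ is the largest rapidity of the Eulerian observers
with respect to the static ones. The {\it anisotropy} $\kappa$ compares
the two scale factors in the plane of the disc.
\medskip

Let $V(R)>0$, $0<R_1\le R\le R_2$, be the smooth rotation curve to be
reproduced. In every gauge a star has the period $2\pi/\Omega$ in
$\tau$. Therefore we assume that $V/R$ has negative derivative and goes
from $\Omega(r_1)$ to $\Omega(r_2)$, and we define $R(r)$ and
$\lambda(r)>0$ by
\beq
 \frac{V(R(r))}{R(r)} = \Omega(r),\qquad
 \lambda = \frac{d\ln R}{d\ln r}.
 \label{lambda}
\eeq
For a spherical Newtonian galaxy $(R/r)^3$ is the ratio of the dynamical
mass $V^2R$ to the true mass inside the orbit. In this sense
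$\lambda\ge1$ means that the {\it mass discrepancy does not decrease
outwards}.

We say that a gauge {\it reproduces $V$ within $\ve$} if the
3-coordinates $\vec\eta(\tau)$ of every star of the disc satisfy, for
all $\tau$,
\beq
 |\vec\eta-\vec\eta_V| + |\dot{\vec\eta}-\dot{\vec\eta}_V|\le\ve,\qquad
 \vec\eta_V = R(r)\, \big(\cos(\Omega\tau+\theta_o),\,
 \sin(\Omega\tau+\theta_o),\, 0\big).
 \label{rep}
\eeq
The phase $\theta_o$ may depend on the star. Note that
$|\dot{\vec\eta}_V|=V(R)$. We shall prove the following statements.
\medskip

A) {\it The York time, as a function of $\vec x$, determines the gauge.
In particular ${}^3K=0$ implies $h=0$ and $\vec\sigma=\vec x$.}
\medskip

B) {\it Let $\lambda\ge1$ on $[r_1,r_2]$. For every $\ve>0$ there is a
gauge reproducing $V$ within $\ve$, with $\zeta=0$ and
$\kappa\le{\rm arcosh}(\max\lambda)+\ve$. Its York time satisfies
$|{}^3K|\le\ve$ everywhere and vanishes for $|x^3|\le1/\ve$.}
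\medskip

C) {\it Let a sequence of gauges reproduce $V$ within $\ve_n\to0$, with
$\limsup\zeta_n\le\zeta_*$ and $\limsup\kappa_n\le\kappa_*\le\infty$.
Then on $[r_1,r_2]$}
\beq
 e^{-\zeta_*}\le\lambda\le e^{\zeta_*}\cosh\kappa_* .
 \label{bound}
\eeq
{\it Hence, by B), a sequence with $\zeta_*=0$ exists if and only if
$1\le\lambda\le\cosh\kappa_*$.}
\medskip

D) {\it If $W$ and $\psi$ are spherically symmetric and the tilt is not
restricted, every $V$ as above is reproduced within any $\ve>0$.}
\bigskip

We first recall a classical tool \cite{darboux}. A first order system on
a box is of {\it Darboux type} if it prescribes one partial derivative
of each unknown as a smooth function of the point and of the unknowns.
Each unknown is given on the upper face transversal to its derivative.
Integration turns the system into Volterra equations. In the supremum
norm with weight $\exp(m\sum_i\sigma^i)$ each integration has norm at
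most $1/m$, and $m$ is at our disposal. Therefore bounded solutions are
unique. Moreover a linear system with zero data is solved on the whole
box by Picard iteration. Its solution is smooth, also in parameters, and
is bounded by a constant times the supremum of the source. The constant
depends only on the box and on a bound for the coefficients.

We shall combine this with a {\it parity rule}. Let a function of
$\sigma^1,\sigma^2$ be supported in a square centered at the origin and
be odd in one variable. Then its integral from $+\infty$ in that
variable is even in it, and is supported in the same square.
\medskip

Orthogonal coordinates obey a system of Darboux type. Write
$\partial_i\Phi=H_i\, e_i$, with $e_i$ an orthonormal frame for
$\hat g$, and $\partial_iH_j=\beta_{ij}H_i$ for $i\ne j$. There is no
summation convention. The coframe and the connection forms
$\omega_{ij}=\hat g(e_i,\hat\nabla e_j)$ are
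\beq
 \theta^i=H_i\, d\sigma^i,\qquad
 \omega_{ij}=\beta_{ji}\, d\sigma^i-\beta_{ij}\, d\sigma^j .
 \label{forms}
\eeq
Cartan's equations read $d\theta+\omega\wedge\theta=0$ and
$d\omega+\omega\wedge\omega={\cal R}(\theta)$. Here
${\cal R}(\theta)_{ij}=\frac12\sum_{kl}{\cal R}_{ijkl}\,
\theta^k\wedge\theta^l$, and ${\cal R}_{ijkl}$ is the curvature of
$\hat g$ at the point $\Phi$ in the frame $e$. From these relations we
select the following ones, with $i,j,k$ distinct in the last line:
\bea
 &&\partial_3\Phi=H_3\, e_3,\qquad
 \hat\nabla_3\, e_j=\sum_i\omega_{ij}(\partial_3)\, e_i,\label{L1}\\
 &&\partial_3H_1=\beta_{31}H_3,\qquad \partial_3H_2=\beta_{32}H_3,\qquad
 \partial_1H_3=\beta_{13}H_1,\label{L2}\\
 &&\partial_k\beta_{ij}=\beta_{ik}\beta_{kj}
 -{\cal R}_{ijkj}\, H_kH_j .\label{L3}
\eea
This is a system of Darboux type for $(\Phi,e,H,\beta)$. We call {\it
trivial} the values $\Phi=\vec\sigma$, $e_i=\partial/\partial x^i$,
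$H_i=1$, $\beta_{ij}=0$. Hyperbolic forms of the Lam\'e equations in
flat space are studied in Ref.\cite{BMS}, and the local existence of
orthogonal coordinates for a smooth 3-metric is due to DeTurck and Yang
\cite{DY}. We shall need a global solution.
\medskip

{\it Proof of A).} Let $h$ and $h'$ have the same York time. Subtract
the two expressions (\ref{york}), multiply by $W\psi^6(h-h')$ and
integrate by parts. The map
$\vec p\mapsto\vec p/\sqrt{1-\nu^2|\vec p|^2}$ is the gradient of a
strictly convex function, so that $\nabla h=\nabla h'$ and $h=h'$. The
two diffeomorphisms then give solutions of Eqs.(\ref{L1})--(\ref{L3})
with the same $\hat g$ and with trivial data on the faces of a large
box. Hence they coincide. $\Box$
\bigskip

The proof of B) has three steps. We first choose the coordinates in the
plane of the disc. Then we design a 3-space on which they can be
approximately deformed into the Cartesian ones as $\sigma^3$ grows.
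Finally we make this deformation exact.

We call {\it net} a diffeomorphism
$Y:(\sigma^1,\sigma^2)\mapsto(x,y)$ of the plane which is the identity
outside a compact set, commutes with the reflections in the two axes and
satisfies $\partial_1Y\cdot\partial_2Y=0$. For the inverse map the last
condition reads $\nabla\sigma^1\cdot\nabla\sigma^2=0$. A net is {\it
deformable} if it is joined to the identity by a smooth path of nets
with a common compact support. We shall use repeatedly the fact that a
proper local diffeomorphism of ${\mathbb R}^n$ is a diffeomorphism.
\medskip

{\it Step 1. If $\lambda\ge1$, there is a deformable net in which the
stars, with $\tau=t$, satisfy Eq.(\ref{rep}) with $\ve/2$ in place of
$\ve$, and whose anisotropy on the disc is at most
${\rm arcosh}(\max\lambda)+\ve/2$.}

Given a smooth function $k(r)$ supported in $(r_1,r_2)$, define the map
$E_k$ by
\beq
 \sigma^1=P(r)\cos\varphi,\quad \sigma^2=Q(r)\sin\varphi,\qquad
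 \frac{d\ln P}{d\ln r}=e^{k},\quad \frac{d\ln Q}{d\ln r}=e^{-k},
 \label{ellipse}
\eeq
with $P=Q=r$ for $r\ge r_2$. It is linear near the origin. In the polar
orthonormal frame
\beq
 \nabla\sigma^1=\frac Pr\, (e^k\cos\varphi,\, -\sin\varphi),\qquad
 \nabla\sigma^2=\frac Qr\, (e^{-k}\sin\varphi,\, \cos\varphi).
\eeq
These vectors are non-zero and orthogonal, and the ratio of their
lengths is $e^kP/Q$. So $E_k$ is the inverse of a net, which is deformed
to the identity by scaling $k$ to zero.

We now take for $k$ a fine laminate, as in the theory of composites
\cite{milton}. Divide $[r_1,r_2]$ into $n$ equal intervals and consider
the function $\pm\,{\rm arcosh}\,\lambda(r)$, with alternating signs on
them. Let $k_n$ be a smooth function supported in $(r_1,r_2)$, within
$1/n$ of it in $L^1$, with $|k_n|\le{\rm arcosh}(\max\lambda)$. Both
$e^{k_n}$ and $e^{-k_n}$ are bounded and converge weakly to $\lambda$.
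With $\Lambda=R_2/r_2$, Eqs.(\ref{lambda}) and (\ref{ellipse}) give
\beq
 \Lambda P\to R(r),\qquad \Lambda Q\to R(r)\qquad
 \hbox{uniformly on }[r_1,r_2].
\eeq
In the coordinates $\Lambda E_{k_n}$ a star is at
$(\Lambda P\cos\varphi,\Lambda Q\sin\varphi)$, with $r$ constant and
$\dot\varphi=\Omega$. For large $n$ its position and velocity, and the
anisotropy, are therefore as required.

It remains to cut off the dilation by $\Lambda$. Let $f$ be an odd
diffeomorphism of ${\mathbb R}$, equal to the identity outside a compact
set, with $f(y)=\Lambda y$ for $|y|\le2r_2$. Let $0\le\chi\le1$ be an
even cut-off function, equal to 1 on an interval $I$, and put
\beq
 \sigma^2=y+\chi(x)\, (f(y)-y),\qquad \partial_y\sigma^2>0 .
\eeq
The gradient lines of $\sigma^2$ solve
$dx/dy=\partial_x\sigma^2/\partial_y\sigma^2$. The right side has
compact support and is odd in $y$, so that every solution $x(y)$ is
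global and even. Let $\sigma^1$ be the value at $y=\pm\infty$ of the
solution through the given point. Then $\partial_x\sigma^1>0$ and
$\nabla\sigma^1\cdot\nabla\sigma^2=0$. The map
$G_1=(\sigma^1,\sigma^2)$ commutes with the reflections and is the
identity outside a rectangle. So it is the inverse of a net, deformed to
the identity by scaling $\chi$ to zero. In the strip $x\in I$ it equals
$(x,f(y))$.

Exchanging $x$ and $y$ we get a map $G_2$, equal to $(f(x),y)$ for
$|y|\le2r_2$. For $G_1$ we choose $I$ so large that the open strip
contains the rectangle of $G_2$ and the points with
$|x|\le2\Lambda r_2$. A separate reparametrization of the two
coordinates preserves orthogonality. Hence $G_1\circ G_2\circ E_{k_n}$
is the inverse of a net, and it equals $\Lambda E_{k_n}$ for $r\le r_2$.
This net is deformable: we contract first $E_{k_n}$, then $G_2$, then
$G_1$.
\medskip

{\it Step 2. Construction of the 3-space and of approximate orthogonal
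coordinates on it.}

Let $Y$ be any deformable net. Choose a smooth path of nets $Y_s$, with
$Y_s=Y$ for $s\le2$ and $Y_s={\rm id}$ for $s\ge3$, all equal to the
identity outside ${\cal S}_o=[-L,L]^2$. Put ${\cal S}=[-2L,2L]^2$ and
$z=\sigma^3$. We shall run through the path slowly, by putting $s=\mu z$
with $\mu>0$ small. In this step $a=1,2$, the differential $d_\parallel$
acts only on $\sigma^1,\sigma^2$, and ``even'' means even in both these
variables.

The map $(Y_{\mu z},z)$ fails to be orthogonal because of the one-form
\beq
 \alpha=\partial_sY_s\cdot d_\parallel Y_s
 =\alpha_1\, d\sigma^1+\alpha_2\, d\sigma^2 .
\eeq
Each $\alpha_a$ is odd in $\sigma^a$ and even in the other variable.
Therefore the functions
\beq
 F_o=-\int_{\sigma^2}^{\infty}\alpha_2\, d\sigma^2,\qquad
 p=(\alpha_1-\partial_1F_o)/\sigma^1
\eeq
are smooth, even and supported in ${\cal S}_o\times\{2\le s\le3\}$. Let
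$q$ be a smooth even function, equal to $(\sigma^1)^2/2$ near this set
and supported inside ${\cal S}\times\{3/2<s<7/2\}$. Then
$\alpha=d_\parallel F_o+p\, d_\parallel q$.

We cancel the term $p\, d_\parallel q$ by corrugating the 3-space. The
use of corrugations goes back to Nash \cite{nash}, and two oscillations
in quadrature are a standard way to produce a drift in non-holonomic
control \cite{MS}. Regarding $s$ and $z$ as independent, define
\beq
 w=p\cos z-q\sin z,\qquad
 B=-pq\cos^2z+\frac12\, (q^2-p^2)\sin z\cos z .
\eeq
Direct multiplication gives
$w_z\, d_\parallel w=p\, d_\parallel q+d_\parallel B$, where the
subscript $z$ denotes the derivative at fixed $s$. Hence
\beq
 \alpha-w_z\, d_\parallel w=d_\parallel(F_o-B).
 \label{exact}
\eeq
Next let $F$ solve
\beq
 \partial_1\partial_2F=(\partial_2\ln|\partial_1Y_s|)\, \partial_1F
 +(\partial_1\ln|\partial_2Y_s|)\, \partial_2F
 +\frac12\, \partial_1w\, \partial_2w,
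 \label{F}
\eeq
with $F=0$ when $\sigma^1\ge2L$ or $\sigma^2\ge2L$. This is a linear
system of Darboux type for $\partial_1F$ and $\partial_2F$. At every
Picard iteration its right side is odd in both variables. By the parity
rule $F$ is even and supported in ${\cal S}$. It is periodic in $z$ and
vanishes unless $3/2<s<7/2$. Put
\beq
 \xi=\sum_a\frac{\partial_aF}{|\partial_aY_s|^2}\, \partial_aY_s,\qquad
 b=B-F_o-F_z ,
\eeq
and, substituting now $s=\mu z$,
\beq
 \bar\Phi(\vec\sigma)=(Y_s+\mu\, \xi,\ z+\mu\, b),\qquad
 h=\sqrt\mu\ w\circ\bar\Phi^{-1}.
 \label{h}
\eeq

From here on $O(\cdot)$ is uniform in the point and in $\mu$, with
constants depending on the path $Y_s$. For small $\mu$ the map
$\bar\Phi$ is a local diffeomorphism at bounded distance from the
identity, hence a diffeomorphism. Its derivatives of each order, and
those of its inverse, are $O(1)$. It commutes with the two reflections
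and preserves the box ${\cal Z}={\cal S}\times[3/(2\mu),7/(2\mu)]$,
which contains the support of $h$. On ${\cal Z}$ we have $\nu-1=O(\mu)$
with all derivatives.

Since $\xi\cdot\partial_aY_s=\partial_aF$, the off-diagonal components
of $\bar\Phi^*\hat g$ are
\bea
 (\bar\Phi^*\hat g)_{12}&=&\mu\, \big[2\, \partial_1\partial_2F
 -2\, \xi\cdot\partial_1\partial_2Y_s-\partial_1w\, \partial_2w\big]
 +O(\mu^2),\nonumber\\
 (\bar\Phi^*\hat g)_{a3}&=&\mu\, \big[\alpha_a+\partial_a(F_z+b)
 -w_z\, \partial_aw\big]+O(\mu^2).
\eea
The first bracket vanishes by Eq.(\ref{F}) and the second by
Eq.(\ref{exact}). All the derivatives of the remainders are also
$O(\mu^2)$. Let $\bar g$ be the metric whose pull-back by $\bar\Phi$ is
the diagonal part of $\bar\Phi^*\hat g$. Then $\bar\Phi$ is exactly
orthogonal for $\bar g$, and
\beq
 \hat g-\delta=O(\mu),\qquad \hat g-\bar g=O(\mu^2)\qquad
 \hbox{with all derivatives.}
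 \label{close}
\eeq
Both metrics are invariant under the two reflections and are Euclidean
outside ${\cal Z}$.
\medskip

{\it Step 3. For small $\mu$ the metric $\hat g$ has exact orthogonal
coordinates $\Phi$ on $z\ge0$, trivial outside
${\cal S}\times[0,4/\mu]$. For $z\le1/\mu$ they have the form
$\Phi=(Y',z)$, with $Y'$ independent of $z$ and $Y'-Y=O(\mu)$ in $C^1$.}

We solve Eqs.(\ref{L1})--(\ref{L3}) downwards from $z=4/\mu$, with
trivial data. Split the unknowns into
\beq
 U=(\Phi,e_1,e_2,e_3,H_1,H_2,\beta_{12},\beta_{21}),\qquad
 X=(H_3-1,\beta_{13},\beta_{23},\beta_{31},\beta_{32}).
\eeq
The equations for $X$ are
\bea
 &&\partial_1H_3=\beta_{13}H_1,\nonumber\\
 &&\partial_2\beta_{13}=\beta_{12}\beta_{23}-{\cal R}_{1323}H_2H_3,\qquad
 \partial_1\beta_{23}=\beta_{21}\beta_{13}-{\cal R}_{2313}H_1H_3,
 \nonumber\\
 &&\partial_2\beta_{31}=\beta_{21}\beta_{32}-{\cal R}_{3121}H_1H_2,\qquad
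 \partial_1\beta_{32}=\beta_{12}\beta_{31}-{\cal R}_{3212}H_1H_2 .
 \label{X}
\eea
For given $U$ at a given $z$ this is a {\it linear} system of Darboux
type on the fixed square ${\cal S}$, with sources proportional to the
curvature. Inserting its solution in the other equations, we get an
ordinary differential equation in $z$ for $U$, locally Lipschitz in the
supremum norm.

We pose this equation in the class of functions which are trivial
outside ${\cal S}$ and have the natural parities. Namely $\Phi$ commutes
with the two reflections, $e_i$ transforms like $\partial_i\Phi$, the
$H_i$ are even and $\beta_{ij}$ has the parity of $\partial_iH_j$. In
Eqs.(\ref{X}) every right side is odd in the variable of integration. By
the parity rule $X$ vanishes outside ${\cal S}$, and the class is
preserved.

Thus there is a solution, which continues as long as $U$ stays bounded.
It is smooth. Indeed the equation is locally Lipschitz also in every
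$C^m$ norm, and the derivatives of order $m\ge1$ obey linear equations
whose coefficients and sources contain only lower derivatives, so that
they cannot blow up first. The frame stays orthonormal because $\omega$
is antisymmetric.
\medskip

We must check the equations which were not selected. Define $\theta$ and
$\omega$ by Eq.(\ref{forms}), and put $\vartheta^i=\hat g(e_i,d\Phi)$,
$\varpi_{ij}=\hat g(e_i,\hat\nabla e_j)$. The forms $\vartheta,\varpi$
are pulled back from the frame bundle, so they satisfy Cartan's
equations identically. Consider the defects
\beq
 {\cal A}=\theta-\vartheta,\quad {\cal B}=\omega-\varpi,\quad
 {\cal T}=d\theta+\omega\wedge\theta,\quad
 {\cal C}=d\omega+\omega\wedge\omega-{\cal R}(\theta).
\eeq
Write $\equiv$ for equality modulo linear combinations of their
components with smooth coefficients. Subtracting Cartan's equations for
$\vartheta,\varpi$ from the definitions of ${\cal T}$ and ${\cal C}$
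gives $d{\cal A}\equiv0$ and $d{\cal B}\equiv0$. It follows that
\bea
 &&d{\cal T}=d(\omega\wedge\theta)\equiv d(\varpi\wedge\vartheta)
 =-dd\vartheta=0,\nonumber\\
 &&d{\cal C}\equiv d\big(\varpi\wedge\varpi-{\cal R}(\vartheta)\big)
 =-dd\varpi=0 .
\eea
By Eq.(\ref{L1}) the forms ${\cal A}$ and ${\cal B}$ vanish on
$\partial_3$, so the $z$-derivatives of their other components are
$\equiv0$. By Eqs.(\ref{L2}) and (\ref{L3}) each of the two-forms
${\cal T}^i$, ${\cal C}_{ij}$ has a single component. It is along
$d\sigma^1\wedge d\sigma^2$ for ${\cal T}^1$ and ${\cal T}^2$, along
$d\sigma^2\wedge d\sigma^3$ for ${\cal T}^3$, and along
$d\sigma^i\wedge d\sigma^j$ for ${\cal C}_{ij}$. Its derivative in the
remaining direction is therefore $\equiv0$.

So the defects solve a linear homogeneous system of Darboux type with
zero data, and they vanish. In particular $\partial_i\Phi=H_ie_i$ for
all $i$, so that $\Phi^*\hat g$ is diagonal, and
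\beq
 \hat\nabla_1\, e_3=\beta_{31}\, e_1 .
 \label{e3}
\eeq
\medskip

We now show that the solution reaches $z=0$. The quantities
$\bar U,\bar X$ built from $\bar\Phi$ and $\bar g$ satisfy the same
equations with $\bar g$ in place of $\hat g$, and have the same data.
Apart from $\bar\Phi$ itself they are $O(1)$, and the $\bar H_i$ have a
positive lower bound independent of $\mu$. Using Cartesian components,
let
\beq
 D(z)=\sup_{\cal S}|U-\bar U|,\qquad {\cal E}(z)=\mu\, D(z)+\mu^2 .
\eeq
As long as $D\le1$ we have the following estimates at each $z$.
\hfill\break
a) By Eq.(\ref{close}), the curvature components and the Christoffel
symbols along the two solutions are $O(\mu)$, and their differences are
$O({\cal E})$.
\hfill\break
b) The system (\ref{X}) has bounded coefficients and sources $O(\mu)$,
so that $X,\bar X=O(\mu)$. The sources of the system for $X-\bar X$ are
the differences of the curvature terms and products of $U-\bar U$ with
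$\bar X$. Hence $X-\bar X=O({\cal E})$.
\hfill\break
c) Integrating Eq.(\ref{e3}) and its barred version from $\sigma^1=2L$,
and using a) and b), we get $e_3-\bar e_3=O({\cal E})$.
\hfill\break
d) By b) and c),
$\partial_3(\Phi-\bar\Phi)=H_3e_3-\bar H_3\bar e_3=O({\cal E})$. In the
equations for the other components of $U$ every term contains a
Christoffel symbol, a curvature component or one of the $\beta$'s in
$X$. By a) and b) the differences of these terms are $O({\cal E})$.

Therefore, with $C$ independent of $\mu$, Gronwall's lemma gives
\beq
 D(z)\le C\int_z^{4/\mu}(\mu\, D+\mu^2)\, dz'
 \quad\Longrightarrow\quad D(z)\le\mu\, (e^{4C}-1)
 \quad\hbox{for } z\ge0 .
\eeq
For small $\mu$ the value $D=1$ is never reached. So the solution exists
down to $z=0$, all the $H_i$ are positive, and $\Phi$ is a local
diffeomorphism.

For $z\le1/\mu$ its image lies where $\hat g=\delta$. There
Eqs.(\ref{X}) give $X=0$, and Eq.(\ref{e3}) gives
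$e_3=\partial/\partial x^3$. Thus $\partial_3\Phi=\partial/\partial x^3$
and $\partial_1\Phi^3=\partial_2\Phi^3=0$. Since $\Phi$ is trivial
outside ${\cal S}$, we get $\Phi=(Y',z)$. The bound on $D$ controls both
$\Phi$ and $\partial_a\Phi=H_ae_a$, so that $Y'-Y=O(\mu)$ in $C^1$.
\medskip

{\it End of the proof of B).} Apply Steps 2 and 3 to the net of Step 1,
and extend $h$ and $\Phi$ to $z<0$ by reflection. The product form near
$z=0$ makes the extension smooth. The map $\Phi$ is a local
diffeomorphism equal to the identity outside a compact set, hence a
diffeomorphism, and $(h,\Phi)$ is a gauge. For $|x^3|\le1/\mu$ we have
$h=0$, so that $\tau=t$ and ${}^3K=0$ there, and $\zeta=0$. Elsewhere
${}^3K=O(\sqrt\mu)$ by Eqs.(\ref{york}) and (\ref{h}). As $\mu\to0$ the
inverse of $Y'$ tends to the inverse of $Y$ in $C^1$. So the positions
and velocities of the stars and the anisotropy tend uniformly to those
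of Step 1, and it is enough to take $\mu$ small. $\Box$
\bigskip

{\it Proof of C).} Consider a gauge reproducing $V$ within a small
$\ve$. In this proof $O(\ve)$ depends only on $V$ and $\Omega$. Put
$\rho=\ln r$, $u_\rho=\nu\, \partial_\rho h/r$,
$u_\varphi=\nu\, \partial_\varphi h/r$ and
$u=(u_\rho^2+u_\varphi^2)^{1/2}\le\tanh\zeta$. On the disc
\beq
 {}^3g_{11}\, (d\sigma^1)^2+{}^3g_{22}\, (d\sigma^2)^2=\psi^4r^2\,
 \big[d\rho^2+d\varphi^2-(u_\rho\, d\rho+u_\varphi\, d\varphi)^2\big].
 \label{disc}
\eeq
Write $\partial_\varphi\vec\sigma=|\partial_\varphi\vec\sigma|\, \vec n$,
$e^{2\ell}={}^3g_{11}/{}^3g_{22}$ and
$J=|\det\partial(\sigma^1,\sigma^2)/\partial(\rho,\varphi)|$. Dividing
the $\varphi\varphi$ component of Eq.(\ref{disc}) by the square root of
its determinant we find
\beq
 \frac{|\partial_\varphi\vec\sigma|^2}{J}\,
 (e^{\ell}n_1^2+e^{-\ell}n_2^2)=\frac{1-u_\varphi^2}{\sqrt{1-u^2}} .
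 \label{ratio}
\eeq
The Euclidean gradient of $\rho$ in the $\sigma$-plane is orthogonal to
$\vec n$ and has length $|\partial_\varphi\vec\sigma|/J$.

Along an orbit $d\tau/d\varphi=(1-v\, u_\varphi)/\Omega$, where
$v=\Omega r/\nu<1$ is the speed of the star with respect to the static
observers. Hence
$\partial_\varphi\vec\sigma=(1-v\, u_\varphi)\, \dot{\vec\eta}/\Omega$.
By Eq.(\ref{rep}) we have
$|\partial_\varphi\vec\sigma|=(1-v\, u_\varphi)\, |\vec\sigma|\,
(1+O(\ve))$, and $\vec n$ is within $O(\ve)$ of the unit tangent to the
circle through $\vec\sigma$ centered at the origin.

The two boundary orbits wind once around the origin, within $\ve$ of the
circles of radii $R_1$ and $R_2$. So the image of the disc contains the
diagonal segment $\sigma^1=\sigma^2>0$,
$R_1+\ve<|\vec\sigma|<R_2-\ve$. On this segment $n_1^2$ and $n_2^2$ are
$\frac12+O(\ve)$. The bracket in Eq.(\ref{ratio}) is then
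$(1+O(\ve))\cosh\ell$, whatever the size of $\ell$. Along the segment we
obtain
\beq
 \Big|\frac{d\rho}{d\ln|\vec\sigma|}\Big|=\frac{1+O(\ve)}{\cosh\ell}\,
 \cdot\, \frac{1-u_\varphi^2}{(1-v\, u_\varphi)\sqrt{1-u^2}} .
 \label{slope}
\eeq
The last fraction lies between $(1-u)/\sqrt{1-u^2}\ge e^{-\zeta}$ and
$(1+u)/\sqrt{1-u^2}\le e^{\zeta}$, and $1\le\cosh\ell\le\cosh\kappa$.
The derivative never vanishes, so it has a constant sign, and these
bounds hold also for the moduli of the difference quotients.

By Eq.(\ref{rep}), as $\ve_n\to0$ the function $\rho$ on the segment
tends to $\ln r(|\vec\sigma|)$, where $r(R)$ is the inverse of $R(r)$.
The logarithmic slope of this limit is $1/\lambda$. Therefore
$e^{-\zeta_*}/\cosh\kappa_*\le1/\lambda\le e^{\zeta_*}$, which is
Eq.(\ref{bound}). $\Box$
\medskip

{\it Proof of D).} Let $\varrho=|\vec x|$. Choose a smooth function
$0\le u(\varrho)<1$ with compact support in $(0,\infty)$ and with
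$\sqrt{1-u^2}\le\lambda$ on $[r_1,r_2]$. Define $h_o(\varrho)$ and
$\tilde\varrho(\varrho)$ by $\nu\, h_o'=u$ and
$d\ln\tilde\varrho=\sqrt{1-u^2}\, d\ln\varrho$, with $h_o=0$ and
$\tilde\varrho=\varrho$ at large distances. In the coordinates
$\tilde\varrho\, \vec x/\varrho$ the metric
$\delta-\nu^2dh_o\otimes dh_o$ is a multiple of the Euclidean one. The
stars move on circles of radius $\tilde r=\tilde\varrho(r)$ with angular
velocity $\Omega$, and $d\ln R/d\ln\tilde r=\lambda/\sqrt{1-u^2}\ge1$.
Apply Steps 1--3 in these coordinates, with $\mu$ so small that the
support of $h$ lies beyond that of $h_o$. The 3-spaces $t=\tau+h_o+h$
then carry the required gauge. $\Box$
\bigskip

Let us apply these results to the case considered in Ref.\cite{L}, that
of circular orbits around a single body. Outside a spherical mass $M$
the Schwarzschild radial coordinate is $r_S=r\, (1+M/2r)^2$, and
$\Omega^2=M/r_S^3$. For a constant $V$, Eq.(\ref{lambda}) gives
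\beq
 R=V\, \sqrt{r_S^3/M},\qquad
 \lambda=\frac32\, \sqrt{1-\frac{2M}{r_S}} .
\eeq
So $\lambda\ge1$ for $r_S\ge18M/5$, a range containing all the stable
circular orbits. By B), any bounded annulus of them can be given a flat
rotation curve of any height $V$, to any accuracy. A Newtonian reading
of these coordinates gives the halo mass $\triangle m(R)=V^2R-M$. A York
time producing it is given by Eqs.(\ref{york}) and (\ref{h}).

For $M/r_S\to0$ we have $\lambda=3/2$, and C) requires
$e^{\zeta_*}\cosh\kappa_*\ge3/2$. Without tilt the least possible ratio
of the two scale factors is
\beq
 e^{\kappa_*}=\frac{3+\sqrt5}{2}\approx2.62 .
\eeq
In the York canonical basis
$\ell=\sum_{\bar a}(\gamma_{\bar a1}-\gamma_{\bar a2})\, R_{\bar a}$,
where $R_{\bar a}$ are the tidal variables and
$\sum_{\bar a}(\gamma_{\bar a1}-\gamma_{\bar a2})^2=2$ \cite{AL}. Hence
$(\sum_{\bar a}R_{\bar a}^2)^{1/2}$ must reach
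$\kappa_*/\sqrt2\approx0.68$ on the disc. In the PM regime, instead,
both $\kappa$ and $\zeta$ are small, the latter because
$\nu|\nabla h|$ is the ratio of the modulus of the shift to the lapse.
Then Eq.(\ref{bound}) gives $\lambda=1+O(\zeta_*+\kappa_*^2)$, so that no
stationary PM gauge can flatten Kepler's curve. By B), a uniformly small
York time does not guarantee that a 3-orthogonal gauge is in the PM
regime.
\medskip

These results have three limitations.
\hfill\break
1) We cannot put $\ve=0$ in B) unless $\lambda=1$ everywhere. With
$\ve=\zeta=0$ the metric (\ref{disc}) is both diagonal and invariant
under the rotations of the $\sigma$-plane. It is then a multiple of the
Euclidean one, and Eq.(\ref{slope}) gives $\lambda=1$.
\hfill\break
2) We have not treated time-dependent gauges, space-times with frame
dragging, or discs which do not lie in a coordinate plane.
\hfill\break
3) The curve $V(R)$ is made of coordinate positions and velocities, as
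in Ref.\cite{L}. A photon with axial angular momentum $j$ per unit
energy, emitted by a star and received by a static observer at infinity,
has its wavelength multiplied by
$(1-\Omega j)/\sqrt{W^2-\psi^4r^2\Omega^2}$. This factor contains
neither $h$ nor $\Phi$. So the gauges constructed here do not remove the
spectroscopic evidence for dark matter, in agreement with
Refs.\cite{CN}.
\bigskip

In conclusion, the proposal of Ref.\cite{L} holds in the exact theory as
a statement about 3-orthogonal coordinates: a stationary York time can
simulate, to any accuracy, every halo with a non-decreasing mass
discrepancy. The condition $1\le\lambda\le\cosh\kappa_*$ says exactly
which curves are obtained without changing the synchronization of clocks
in the disc, and how anisotropic the 3-metric must be. Since the same
galaxy admits all these curves, a successful fit of the York time to one
of them cannot by itself test the proposal.

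\end{document}
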